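# A sharp Lie–Tresse theorem: $q+1$ invariants and two syzygies suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group of positive dimension act analytically and effectively, and consider submanifolds of dimension $p\ge2$ and codimension $q$. We prove that their differential invariants are generically generated by $q+1$ invariants, for every group and every choice of invariant derivations. The minimum over all choices of derivations is exactly $\max\{1,\,q+1-p(p-1)\}$. For hypersurfaces in a homogeneous space, we determine the minimal number for each choice. For Tresse derivations, all relations among suitable $q+1$ generators follow from two syzygies, and both numbers are optimal when $p\ge3$. The upper bounds extend to rational invariants of algebraic pseudogroups acting on differential equations.

## 1. Introduction

Let a Lie group $G$ act analytically on a connected manifold of dimension $p+q$, and hence on the jets of $p$-dimensional submanifolds. Fields with $q$ components on a $p$-dimensional space-time are a special case.

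A *frame* is a basis $D=(D_1,\dots,D_p)$ of invariant total derivations. Its *structure invariants* are defined by
$$[D_i,D_j]=\sum_l c_{ij}^lD_l .$$
A *Tresse frame* consists of the derivatives $\partial_i=\partial/\partial y^i$ with respect to $p$ invariants $y^1,\dots,y^p$.

A set $S$ of invariants *generates* if, near a generic jet, every differential invariant is a function of the iterated derivatives $D_JI$ with $I\in S$. Let $\mu(D)$ be the least size of such a set. The Lie–Tresse theorem says that $\mu(D)$ is finite. This paper is about its value, and about the number of relations (syzygies) needed.

### Previous results

Fushchych and Yehorchenko [4] constructed bases of second-order invariants of scalar fields for the Euclidean, Poincaré, conformal and Galilei groups. They left vector and spinor fields open. Later work treated a Euclidean scalar field in all orders [9] and vector fields in first order [18].

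For general groups, moving frames give finite sets of generators and syzygies [3, 5, 12]. Their sizes grow with the group. For example, Hubert's $p\dim G$ Maurer–Cartan invariants generate when the action is transitive (see [6]). Kruglikov and Lychagin [10] proved finite generation of the rational invariants of transitive algebraic pseudogroups acting on irreducible algebraic differential equations.

For curves, the minimal number is $q$ under mild hypotheses [11]. For $p\ge2$ it has been found case by case. One invariant generates for generic surfaces in Euclidean and equi-affine 3-space [13, 14], conformal and projective 3-space [6], and affine 3-space [1]. The same holds for generic real hypersurfaces in $\mathbb C^2$ [15].

On the general problem, Arnaldsson and Valiquette [1] write that "there is no known result that stipulates how small the generating set can be". Olver, Sabzevari and Valiquette [15] note that no criterion for minimality is known, apart from curves and one-element sets. Examples from [12] are cited in [6] as showing that surfaces in $\mathbb R^3$ can require arbitrarily many generators. We show that two always suffice, in the generic sense in which the one-generator theorems are stated.

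### New results

Let $g$ be the maximal dimension of the prolonged orbits. For an effective action, $g=\dim G$ [11]. In §2 we attach to each frame an integer $\delta(D)\in\{0,\dots,q\}$. It counts the arbitrary functions of $p$ variables in a submanifold that the structure invariants do not detect.

**Theorem A.** *Let $p\ge2$, $q\ge1$ and $g\ge1$.*

1. *For every frame,*
$$\max\{1,\delta(D)\}\le\mu(D)\le\delta(D)+1\le q+1 .$$
*Every Tresse frame has $\mu=q+1$.*

2. *The minimum over all frames is*
$$\min_D\mu(D)=\max\{1,\ q+1-p(p-1)\}.$$
*It is attained by a very general frame, in the sense of §4.2.*

3. *Suppose $g>p$, as holds for every transitive action. Then $\mu(D)=q+1$ if and only if at most $p$ of the invariants $D_Jc_{ij}^l$, $|J|\le p$, are functionally independent. For hypersurfaces, therefore, $\mu(D)=2$ in this case and $\mu(D)=1$ otherwise.*

4. *Every Tresse frame admits $q+1$ generators whose syzygies are generically generated by two syzygies. For any generators, at least one syzygy is needed, and at least two if $p\ge3$.*

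5. *For data in a computable differential field, there are terminating algorithms that compute $\delta(D)$ and decide whether a given finite set generates.*

The upper bounds hold more generally, and with rational formulas. Let $k=\mathbb R$ or $\mathbb C$. Let $K\supset k$ be a field, and let $\mathcal T\subset\operatorname{Der}_kK$ be a $K$-subspace of dimension $p\ge1$ closed under brackets. Assume that $K$ is generated by finitely many elements and their iterated derivatives along a basis of $\mathcal T$.

By [10], this covers the rational invariants of a transitive algebraic pseudogroup on a formally integrable irreducible algebraic equation, unless the invariant derivations act trivially. Let $m$ be the *functional dimension* of $K$, defined in §2. It is the number of arbitrary functions of $p$ variables.

**Theorem B.** *In this setting, let "generate" mean "generate $K$ as a field".*

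1. *Every basis $D$ of $\mathcal T$ satisfies $\max\{1,\delta(D)\}\le\mu(D)\le\delta(D)+1\le m+1$.*

2. *We have $m-p(p-1)\le\min_D\mu(D)\le\max\{1,\,m+1-p(p-1)\}$.*

3. *For any Tresse frame, $K$ is the fraction field of $k(y)\{Z_0,\dots,Z_m\}/\mathfrak p$, where*
$$\mathfrak p=[P_1,P_2]:H^\infty$$
*for some differential polynomials $P_1,P_2,H$.*

Here $[P_1,P_2]$ denotes the differential ideal generated by $P_1$ and $P_2$. In particular, every irreducible algebraic system of PDEs is birationally equivalent to two equations and one inequation in $m+1$ unknowns.

**Ideas used.** For commuting derivations, the upper bound in B(1) follows from the primitive element theorems of Kolchin [8] and Pogudin [16]. We use their device of differentiating a relation with respect to generic coefficients. We also use Olver's commutator trick [6, 13] and Johnson's linearization by differentials [7]. Theorem B(3) is a nonlinear counterpart of Stafford's theorem that left ideals of Weyl algebras have two generators [17].

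**What is not settled.** For special frames with $0<\delta<q$, we do not decide between $\delta$ and $\delta+1$. For $p=2$, we do not decide when one syzygy suffices. All results concern generic jets.

## 2. Linearization

### 2.1 The two settings

**(A) The setting of Theorem A.** Fix an infinite jet at which the orbits have dimension $g$. Let $F$ be the field of germs there of meromorphic functions of finitely many jet coordinates. Let $K\subset F$ be the subfield annihilated by the Lie algebra $\mathfrak g$. Let $\mathcal T$ be the space of total derivations commuting with $\mathfrak g$. Write $\Omega_F$ for the $F$-span of $dF$ and $\Omega$ for the $K$-span of $dK$.

By Frobenius' theorem there are coordinates $t^1,\dots,t^g,w^1,w^2,\dots$ in which the orbits are $w=\mathrm{const}$. The $dw^a$ form a basis of $\Omega$. Thus $F\otimes_K\Omega$ is a subspace of codimension $g$ in $\Omega_F$.

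No nonzero total derivation $X$ kills all the $w^a$. Otherwise $X=\sum f_bv_b$ with $f_b\in F$ and $v_b\in\mathfrak g$. Applied to a jet coordinate of large order $s$, the left side gives a function of order exactly $s+1$, and the right side gives one of order at most $s$. Hence some $y^1,\dots,y^p\in K$ have nonzero total Jacobian.

The total derivations $\partial_i$ with $\partial_iy^j=\delta_i^j$ commute with $\mathfrak g$ and with each other, because these commutators are total derivations that kill $y$. So the $\partial_i$ form a $K$-basis of $\mathcal T$.

**(B) The setting of Theorem B.** Let $\Omega=\Omega_{K/k}$ be the space of Kähler differentials. Linear independence of a basis of $\mathcal T$ gives $y^1,\dots,y^p\in K$ with nonzero Jacobian. The dual basis $\partial_i$ of $\mathcal T$ again commutes.

In both settings, given a frame $D$, let $\langle S\rangle$ be the field generated over $k$ by all $D_JI$ with $I\in S$. Let $\Omega_S$ be the $K$-span of $d\langle S\rangle$. In (A), the constant rank theorem shows that $S$ generates exactly when $\Omega_S=\Omega$. In (B), generation means $\langle S\rangle=K$, which implies $\Omega_S=\Omega$.

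A *coordinate list* is a finite list $z=(z^1,\dots,z^n)$ that contains $y$ and generates with respect to $\partial$. It then generates with respect to every frame $D$, since $\partial=(Dy)^{-1}D$. Coordinate lists exist in (B) by hypothesis, and in (A) by Lemma 1 below.

### 2.2 Contact forms

Let $\mathcal D=K[\partial_1,\dots,\partial_p]$ be the ring of differential operators, and $\mathcal D_s$ the space of operators of order at most $s$. We use the following standard facts [2].

- $\mathcal D$ is a Noetherian domain with associated graded ring $K[\xi_1,\dots,\xi_p]$.
- The rank of left $\mathcal D$-modules is additive, and rank zero means torsion.
- A good filtration of a finitely generated module $N$ satisfies
$$\dim_KN_s=(\operatorname{rank}N)\,s^p/p!+O(s^{p-1}).\tag{1}$$
- For a finite-dimensional generating subspace $V$, the filtration $\mathcal D_sV$ is good. So are the filtrations it induces on submodules.

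Let $\mathcal C\subset\Omega$ be the space of *contact forms*, those that vanish on $\mathcal T$. It has codimension $p$. Lie derivatives along $\mathcal T$ preserve $\mathcal C$ and satisfy
$$L_{fX}\alpha=fL_X\alpha+\alpha(X)\,df.\tag{2}$$
They therefore make $\mathcal C$ a $\mathcal D$-module. We define $m=\operatorname{rank}\mathcal C$.

The projection $\pi:\Omega\to\mathcal C$ along the span of the $dy^i$ satisfies $\pi(d\partial_if)=\partial_i\,\pi(df)$. So for any coordinate list, the forms $\pi(dz^a)$ generate $\mathcal C$.

In (A), define $\mathcal D_F$ and $\mathcal C_F$ in the same way over $F$. The module $\mathcal C_F$ is free of rank $q$, with basis the forms $du^a-\sum_iu^a_i\,dx^i$. We obtain an exact sequence
$$0\to F\otimes_K\mathcal C\to\mathcal C_F\cong\mathcal D_F^{\,q}\to Q\to0,\qquad\dim_FQ=g.\tag{3}$$

**Lemma 1.** *In (A), the module $\mathcal C$ is finitely generated and torsion-free of rank $q$. Its projective dimension is at least $p-1$. Moreover, $\operatorname{Ext}^i(Q,\mathcal D_F)=0$ for $i<p$.*

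*Proof.* Since $\mathcal D_F$ is Noetherian, finitely many forms $\pi(dw^a)$ generate $F\otimes\mathcal C$. They then generate $\mathcal C$, and these $w^a$ together with $y$ form a coordinate list. Torsion-freeness and the rank follow from (3) and (1).

Consider the Spencer complex of $Q$, with terms $\mathcal D_F\otimes_F(\Lambda^iF^p\otimes_FQ)$. Its associated graded complex is the Koszul complex of $\xi_1,\dots,\xi_p$ tensored with $Q$. Hence it is a free resolution of $Q$. The dual Koszul complex is exact in degrees below $p$, which gives the vanishing of Ext.

Since $Q\neq0$, its projective dimension is therefore $p$. By (3), that of $F\otimes\mathcal C$ is at least $p-1$. A projective resolution of $\mathcal C$ extends by scalars to one of $F\otimes\mathcal C$, so the same bound holds for $\mathcal C$. ∎

A module of rank $q$ with $q$ generators is free. Thus, under the hypotheses of Theorem A,
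$$\mathcal C\text{ needs at least }q+1\text{ generators.}\tag{4}$$

### 2.3 The number $\delta(D)$

Let $c$ be the set of structure invariants of $D$, and put $N=\Omega/\Omega_c$. The ordered monomials $D^\alpha=D_p^{\alpha_p}\cdots D_1^{\alpha_1}$ form a basis of $\mathcal D$. So $\mathcal D$ is presented by the relations
$$D_if=fD_i+D_i(f),\qquad [D_i,D_j]=\sum_lc_{ij}^lD_l.$$
By (2), the operators $L_{D_i}$ satisfy these relations on $N$. Thus $N$ is a $\mathcal D$-module, with $D_i\cdot df=d(D_if)$. Define $\delta(D)=\operatorname{rank}N$.

The map $\mathcal C\to N$ is $\mathcal D$-linear and has finite-dimensional cokernel. Hence
$$\delta(D)=m-\operatorname{rank}(\mathcal C\cap\Omega_c).\tag{5}$$
If $S$ generates, then $S$ is nonempty and $dS$ generates $N$. This proves $\mu(D)\ge\max\{1,\delta(D)\}$.

## 3. The upper bound

A parameter in $k^r$ is called *generic* if it lies in a suitable nonempty Zariski open set. A nonzero polynomial with coefficients in $K$ is nonzero at generic points of $k^r$.

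Let $V$ be a finite-dimensional subspace of a torsion $\mathcal D$-module. By (1), there is an $s$ with
$$\dim\mathcal D_sV<\dim\mathcal D_s.\tag{6}$$

**Lemma 2.** *Assume (6). Let $v_1,\dots,v_r\in V$ be any finite list, and put $v(\theta)=\sum\theta_jv_j$. For generic $\theta\in k^r$, there is a nonzero $P\in\mathcal D_s$ with $Pv_j\in\mathcal D\,v(\theta)$ for every $j$.*

*Proof.* Regard the $\theta_j$ as constant indeterminates. By (6), the elements $\partial^\alpha v(\theta)$ with $|\alpha|\le s$ are linearly dependent over $K(\theta)$. So $P(\theta)v(\theta)=0$ for some nonzero $P(\theta)\in\mathcal D_s[\theta]$. Differentiating with respect to $\theta_j$ gives
$$P(\theta)v_j=-\frac{\partial P}{\partial\theta_j}(\theta)\,v(\theta).$$
Now specialize $\theta$ so that $P(\theta)\ne0$. ∎

**Lemma 3.** *A finitely generated torsion $\mathcal D$-module is cyclic. A finitely generated module of rank one has two generators.*

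*Proof.* Let $e_1,\dots,e_n$ generate a torsion module, and let $V$ be their span. Apply Lemma 2 to the list of all $y^\alpha e_a$ with $|\alpha|\le s$. Modulo $\mathcal Dv(\theta)$, each operator $P\circ y^\alpha$ kills each $e_a$.

Let $P_\beta\partial^\beta$ be a nonzero term of highest order in $P$. Commuting $P$ with each $y^i$ exactly $\beta_i$ times gives the nonzero scalar $\beta!\,P_\beta$. This scalar is a left $K$-linear combination of the operators $P\circ y^\alpha$. Hence $e_a\in\mathcal Dv(\theta)$.

For a module of rank one, apply this to its quotient by one non-torsion element. ∎

**Proposition 4.** *In either setting, let $D$ be a frame, let $\delta=\delta(D)$, and let $z$ be a coordinate list. There are members $a_1,\dots,a_\delta$ of $z$ such that*
$$a_1,\dots,a_\delta,\ B=f(z)$$
*generate, for a generic polynomial $f$ over $k$ of sufficiently large degree.*

*Proof.* The forms $dz^j$ generate $N$. Choose the $a_i$ so that the $da_i$ are $\mathcal D$-independent in $N$. Then
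$$N'=N\Big/\sum_i\mathcal D\,da_i=\Omega/\Omega_{c\cup a}$$
is torsion. Let $V\subset N'$ be the span of the $dz^j$, and choose $s$ as in (6). Fix $e\ge\max\{p,2s+1\}$ and put
$$B(\theta)=\sum_{|\beta|\le e}\theta_\beta z^\beta .$$

*Step 1: $c\subset\langle B\rangle$ for generic $\theta$.* The elements $D^\alpha B(\theta)$ with $|\alpha|\le p$ are linear forms in $\theta$. They are linearly independent over $K$, because a nonzero operator of order at most $p$ cannot kill all polynomials in $y$ of degree at most $p$.

The operators $D_iD_1^{\,j}$, for $1\le i\le p$ and $0\le j<p$, are distinct ordered monomials. Hence
$$\det\big(D_iD_1^{\,j}B\big)\ne0\tag{7}$$
for generic $\theta$. Apply $[D_i,D_{i'}]=\sum_lc_{ii'}^lD_l$ to $B,D_1B,\dots,D_1^{p-1}B$. By (7) and Cramer's rule, $c_{ii'}^l\in\langle B\rangle$.

*Step 2: $dB$ generates $N'$ for generic $\theta$.* Apply Lemma 2 to the forms $d(z^\beta)\in V$. We obtain $P\ne0$, of order $t\le s$, such that
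$$P\,d(h(z))=0\quad\text{in }N'/\mathcal D\,dB$$
for every polynomial $h$ over $k$ of degree at most $e$.

Let $\ell$ be a $k$-linear combination of the $z^j$. Then $P(\ell^j\,d\ell)=0$ in this quotient for $0\le j\le t$. So the $t$-fold commutator of $P$ with $\ell$ kills $d\ell$. This commutator is the scalar $t!\,\sigma_P(\ell)$, where
$$\sigma_P(\ell)=\sum_{|\alpha|=t}P_\alpha\,(\partial_1\ell)^{\alpha_1}\cdots(\partial_p\ell)^{\alpha_p},\qquad P=\sum_\alpha P_\alpha\partial^\alpha .$$
Since $z$ contains $y$, we have $\sigma_P(\ell)\neq0$ for generic $\ell$. Thus $d\ell=0$ in the quotient for generic $\ell$. These forms span $V$, so the quotient is zero.

Steps 1 and 2 give $\Omega_{a\cup\{B\}}=\Omega$. This proves the proposition in (A).

*Step 3: field generation in (B).* Put $L=\langle c\cup a\rangle$, so that $N'=\Omega_{K/L}$. Treat $\theta$ as a list of constant indeterminates. By (6), the differentials over $L(\theta)$ of the elements $D^\alpha B(\theta)$, $|\alpha|\le s$, are linearly dependent. In characteristic zero, these elements are therefore algebraically dependent over $L(\theta)$.

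Choose a nonzero $\Psi\in L[\theta,X]$ of least degree in $X=(X_\alpha)$ such that $\Psi\big(\theta,(D^\alpha B(\theta))_\alpha\big)=0$. By minimality, the derivatives $\Psi_{X_\alpha}$ do not all vanish at this argument. Differentiating the identity with respect to $\theta_\beta$ gives
$$\sum_\alpha\Psi_{X_\alpha}\,D^\alpha(z^\beta)=-\Psi_{\theta_\beta}.$$
Specialize $\theta$ generically and put $E=\langle a\cup\{B\}\rangle$. By Step 1, $L\subset E$. We obtain a nonzero operator $P$, of order $t\le s$, with
$$P(h(z))\in E\quad\text{whenever }\deg h\le e.\tag{8}$$

Take $\ell$ with $\sigma_P(\ell)\ne0$. By the chain rule, there are $b_0,\dots,b_t\in K$ with $b_t=\sigma_P(\ell)$ such that, for $h\in k[T]$,
$$P(h(\ell))=\Lambda(h):=\sum_{i=0}^tb_i\,h^{(i)}(\ell).$$
Extend $\Lambda$ to $K[T]$ by the same formula. By (8), $\Lambda(T^j)\in E$ for $j\le2t+1$. Consider the equations
$$\Lambda(T^jU)=0,\qquad0\le j\le t,$$
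for a monic polynomial $U$ of degree $t+1$. They form a linear system over $E$, and $U=(T-\ell)^{t+1}$ is a solution.

This solution is unique over $K$. Indeed, a nonzero difference $h$ of two solutions has degree at most $t$, so it vanishes at $\ell$ to some order $i\le t$. Then $\Lambda\big((T-\ell)^{t-i}h\big)\ne0$, a contradiction.

Hence $(T-\ell)^{t+1}\in E[T]$, and so $\ell\in E$. Since this holds for generic $\ell$, we get $z\subset E$ and $E=K$. ∎

Together with §2.3, this proves B(1) and the inequalities in A(1). Note that the generators have order no greater than that of the list $z$.

If $S$ generates with respect to a Tresse frame, then $\pi(dS)$ generates $\mathcal C$. So $|S|\ge q+1$ by (4). This completes A(1).

## 4. Exact counts

### 4.1 The lower bound and the algorithms

Call invariants *horizontally independent* if their differentials are linearly independent modulo $\mathcal C$.

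Given a frame $D$ and a finite set $S$, choose $Y^1,Y^2,\dots$ successively. At each step, take an element of $S$, or an element $D_iY^j$ with $Y^j$ already chosen, that keeps the list horizontally independent. The process stops at a list $Y^1,\dots,Y^\rho$ with $\rho\le p$.

**Lemma 5.** *We have $\Omega_S=\operatorname{span}(dY)\oplus(\mathcal C\cap\Omega_S)$. Let $\pi_Y$ be the projection onto the second summand. The $\mathcal D$-module $\mathcal C\cap\Omega_S$ is generated by*
$$\pi_Y(dI)\quad(I\in S),\qquad\pi_Y(dD_iY^j)\quad(i\le p,\ j\le\rho).\tag{9}$$
*At least $\rho$ of these $|S|+p\rho$ forms are zero.*

*Proof.* Let $\mathcal X\subset\mathcal T$ be the space of derivations that kill all the $Y^j$. Since the process has stopped, each $X\in\mathcal X$ kills $S$ and all the $D_iY^j$. Hence $[X,D_i]\in\mathcal X$. By induction, using $XD_i=[X,D_i]+D_iX$, the space $\mathcal X$ kills $\langle S\rangle$. This gives the direct sum.

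For $f\in\langle S\rangle$, write $\pi_Y(df)=df-\sum_jf_j\,dY^j$. Applying $L_{D_i}$ and then $\pi_Y$ gives
$$\pi_Y(dD_if)=D_i\cdot\pi_Y(df)+\sum_jf_j\,\pi_Y(dD_iY^j).$$
By induction on $|J|$, the module generated by (9) contains every $\pi_Y(dD_JI)$. These forms span $\mathcal C\cap\Omega_S$.

Finally, each $Y^j$ is one of the functions appearing in (9), and $\pi_Y(dY^j)=0$. ∎

If $S$ generates, then $\rho=p$, and $\mathcal C$ has $|S|+p(p-1)$ generators. In both settings this gives $|S|+p(p-1)\ge m$. In (A), by (4), it gives
$$|S|+p(p-1)\ge q+1.$$
These are the lower bounds in A(2) and B(2).

*Proof of A(5).* The forms (9) are explicit elements of $\mathcal C_F\cong\mathcal D_F^{\,q}$. Let $Q_S$ be the quotient by the submodule they generate. By Lemma 5 and (3),
$$S\text{ generates}\iff\rho=p\ \text{ and }\ \dim_FQ_S=g.$$
By (5), $\delta(D)=\operatorname{rank}Q_c$. The dimension and rank of a finitely presented module over a ring of differential operators are read off from a Gröbner basis. Neither changes when the coefficient field is extended. ∎

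### 4.2 Very general frames

Fix a coordinate list $z$. Consider frames $D_i=\sum_ja_i^j\partial_j$ whose entries $a_i^j$ are affine-linear functions of $z$ over $k$. "Very general" means that the coefficients of these functions avoid a countable union of proper algebraic subsets.

Put $\nu=\min\{m,\,p(p-1)\}$. We show that $\delta(D)\le m-\nu$ for a very general frame. Proposition 4 then gives
$$\mu(D)\le m-\nu+1=\max\{1,\,m+1-p(p-1)\},$$
which completes A(2) and B(2).

Choose $\nu$ distinct pairs $(i_l,j_l)$ with $i_l\ge2$, and put $c_l=c_{1i_l}^{\,j_l}$. For each $s$, consider the condition
$$\text{the forms }d(D^\alpha c_l),\quad|\alpha|\le s,\ \ l\le\nu,\quad\text{are linearly independent.}\tag{10}$$
These forms depend rationally on the coefficients of the frame, with powers of $\det a$ as denominators. So (10) is a Zariski open condition.

To see that it can be satisfied, choose members $b_1,\dots,b_\nu$ of $z$ such that the $\pi(db_l)$ are $\mathcal D$-independent. Take $a=\mathrm{Id}+\varepsilon b$, where the matrix $b$ has $b_l$ in row $i_l$ and column $j_l$, and zeros elsewhere. Then $D_1=\partial_1$ and
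$$c_{1i}^j=\varepsilon\big((\partial_1b)\,a^{-1}\big)_i^j .$$
The forms $\varepsilon^{-1}d(D^\alpha c_l)$ are regular at $\varepsilon=0$. There they equal the independent forms $d(\partial^\alpha\partial_1b_l)$. Hence (10) holds for generic $\varepsilon$, and a very general frame satisfies (10) for all $s$.

Let $\mathcal C_s=\sum_j\mathcal D_s\,\pi(dz^j)$. The forms in (10) lie in $\mathcal C_{s+1}\oplus\operatorname{span}(dy)$. Therefore
$$\dim(\mathcal C_{s+1}\cap\Omega_c)\ge\nu\binom{s+p}{p}-p.$$
By (1), $\mathcal C\cap\Omega_c$ has rank at least $\nu$. By (5), $\delta(D)\le m-\nu$. ∎

**An explicit frame with the same bound.** Let $I_0,\dots,I_m$ generate with respect to $\partial$. Put $y^2,\dots,y^p$ in the first $p-1$ places of the first row of $a$. Fill the other $p(p-1)+1$ places with as many of the $I_j$ as fit, and with zeros if places remain. Add constants in these places so that $\det a\neq0$. Then $D_1y^j=y^{j+1}$ for $j<p$, and $D_iy^j=a_i^j$. So $y^1$ and the unused $I_j$ generate.

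### 4.3 Proof of A(3)

Let $n_j$ be the dimension of the span of the forms $dD_Jc$ with $|J|\le j$, and put $n_{-1}=0$. If $n_{j-1}=n_j$, this span is stable under all $L_{D_i}$, so it equals $\Omega_c$. Thus $n_p\le p$ implies $\dim\Omega_c\le p$.

Suppose $n_p>p$. Since $\mathcal C$ has codimension $p$, we have $\mathcal C\cap\Omega_c\ne0$. This module has positive rank because $\mathcal C$ is torsion-free. Hence $\delta\le q-1$ and $\mu(D)\le q$.

Suppose $n_p\le p$. Then $\mathcal C\cap\Omega_c$ is a finite-dimensional submodule of a torsion-free module, so it is zero. Hence $\delta=q$.

Assume for contradiction that $\mu(D)=q$. Then $N$ has rank $q$ and $q$ generators, so it is free. As in §2.3, $\widetilde N=\Omega_F/F\Omega_c$ is a $\mathcal D_F$-module, and there is an exact sequence
$$0\to F\otimes N\to\widetilde N\to Q\to0.$$
It splits, since $\operatorname{Ext}^1(Q,\mathcal D_F)=0$ by Lemma 1. So $\widetilde N$ has a submodule $Q'$ of dimension $g$.

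The map $\Omega_c\to\mathcal T^*$ is injective, and it remains so over $F$. Hence $\mathcal C_F$ embeds in $\widetilde N$, with codimension at most $p$. Being torsion-free, it meets $Q'$ trivially. Thus $g\le p$, a contradiction. ∎

The hypothesis $g>p$ is needed. For translations of the independent variables, $g=p$, and the $q$ dependent variables generate with respect to the commuting total derivatives.

## 5. Two syzygies

The following lemma passes from linearized relations to nonlinear ones. It is in the spirit of Levi's lemma in differential algebra (see [8]).

**Lemma 6.** *Let $\mathcal O$ be a local ring with commuting derivations. Let $\mathfrak a$ be a proper differential ideal that is finitely generated as a differential ideal. If $\mathfrak a=\mathfrak a^2$, then $\mathfrak a=0$.*

*Proof.* Let $\mathfrak a_j$ be the ordinary ideal generated by the derivatives of order at most $j$ of the given generators. For some $s$ we have $\mathfrak a_0\subset\mathfrak a_s^2$.

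Differentiate an element of $\mathfrak a_s^2$ at most $2s$ times. In each term of the Leibniz expansion, one of the two factors from $\mathfrak a_s$ receives at most $s$ derivatives. Hence $\mathfrak a_{2s}\subset\mathfrak a\,\mathfrak a_{2s}$. Since $\mathfrak a_{2s}$ is finitely generated, Nakayama's lemma gives $\mathfrak a_{2s}=0$. ∎

Fix a Tresse frame, and let $I_1,\dots,I_r$ together with $y$ generate. As usual, $y$ serves as the list of independent variables in the syzygies. Define a local ring $\mathcal O$ and the *syzygy ideal* $\mathfrak a$ as follows.

- In (B), let $\mathfrak p$ be the kernel of $k(y)\{Z_1,\dots,Z_r\}\to K$, $Z\mapsto I$. Let $\mathcal O$ be the localization at $\mathfrak p$, and put $\mathfrak a=\mathfrak p\mathcal O$.
- In (A), let $\mathcal O$ be the ring of analytic germs in finitely many of the variables $y,\partial^\alpha Z_j$, at the image of a generic jet. Let $\mathfrak a$ consist of the germs that vanish under $Z\mapsto I$.

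In (A), a *generic jet* lies in a suitable open set, which can be taken arbitrarily near the base point, and avoids the zeros of countably many nonzero analytic functions. We may move the base point to such a jet after choosing finitely many germs. Indeed, these germs and all their derivatives are meromorphic on a common connected neighbourhood. The generic ranks of matrices formed from them are the same throughout that neighbourhood.

Let $\mathcal R$ be the kernel of the surjection $\mathcal D^r\to\mathcal C$ given by the forms $\pi(dI_j)$. Define the linearization $\lambda:\mathfrak a\to\mathcal R$ by
$$\lambda(A)=\Big(\sum_\alpha\frac{\partial A}{\partial(\partial^\alpha Z_j)}\Big|_{Z=I}\,\partial^\alpha\Big)_{j=1}^r .$$
It satisfies $\lambda(fA)=f|_{Z=I}\,\lambda(A)$ and $\lambda(\partial_iA)=\partial_i\lambda(A)$.

**Lemma 7.** *The differential ideal $\mathfrak a$ has finitely many generators $A_l$. Their linearizations generate $\mathcal R$, and $\ker\lambda=\mathfrak a^2$.*

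*Proof.* In (B), a prime differential ideal has a finite characteristic set $(A_l)$, and $\mathfrak p=[A_l]:H_0^\infty$ for some $H_0\notin\mathfrak p$ [8]. This gives finite generation. The remaining claims follow from the conormal sequence
$$0\to\mathfrak a/\mathfrak a^2\to\mathcal D^r\to\Omega_{K/k(y)}\cong\mathcal C\to0,$$
which is exact in characteristic zero.

In (A), put $\mathcal R_j=\mathcal R\cap\mathcal D_j^{\,r}$. This filtration is good, so $\mathcal R_{j+1}=\mathcal D_1\mathcal R_j$ for all $j\ge j_0$, for some $j_0$. At a generic jet, each map $(y,\partial^\alpha I)_{|\alpha|\le j}$ has constant rank. Its image is a submanifold germ $\Sigma_j$, whose ideal consists of the syzygies of order at most $j$.

Since the $dy^i$ are independent on $\Sigma_j$, a conormal vector to $\Sigma_j$ is determined by its $d\partial^\alpha Z$-components. This identifies the generic conormal space with $\mathcal R_j$.

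Let the $A_l$ be defining functions of $\Sigma_{j_0}$ with independent differentials. The linearizations of the $\partial^\alpha A_l$ with $|\alpha|\le j-j_0$ span $\mathcal R_j$. At a generic jet, the differentials of these functions therefore span the conormal space of $\Sigma_j$. So these functions generate its ideal.

Finally, $\lambda(A)=0$ means that both $A$ and $dA$ vanish along $\Sigma_j$ for large $j$. This is equivalent to $A$ lying in the square of the ideal of $\Sigma_j$. ∎

*Proof of A(4) and B(3).* By Proposition 4 we can take $r=m+1$. Then $\mathcal R$ is finitely generated of rank one. By Lemma 3 it has two generators $\omega_1,\omega_2$.

Write the $\omega_i$ as $\mathcal D$-linear combinations of the $\lambda(A_l)$, and conversely. The finitely many coefficients involved lift to $\mathcal O$. In (B), this holds because $\mathcal O/\mathfrak a=K$. In (A), it holds at a generic jet because $y$ and $I$ generate.

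We obtain $P_1,P_2\in\mathfrak a$ with $\lambda(P_i)=\omega_i$, and such that each $\lambda(A_l)$ lies in $\lambda([P_1,P_2])$. By Lemma 7,
$$\mathfrak a=[P_1,P_2]+\mathfrak a^2.$$
Lemma 6, applied in $\mathcal O/[P_1,P_2]$, gives $\mathfrak a=[P_1,P_2]$.

In (B), clear denominators so that $P_1,P_2\in\mathfrak p$. There is $H_1\notin\mathfrak p$ with $H_1A_l\in[P_1,P_2]$ for all $l$. Then $\mathfrak p=[P_1,P_2]:(H_0H_1)^\infty$.

For the lower bound in A(4), take any generators. By Lemma 7, the linearizations of a generating set of syzygies generate $\mathcal R$. If no syzygy is needed, then $\mathcal C$ is free, which Lemma 1 excludes. If one suffices, then $\mathcal R$ is a cyclic submodule of a free module over a domain, so it is free. Then $\mathcal C$ has projective dimension at most one, and Lemma 1 forces $p\le2$. ∎

## 6. Applications

### 6.1 The examples with many generators

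Consider the groups from [12]:
$$(x_1,x_2,u)\mapsto\big(x_1+a,\ x_2+b,\ u+\varphi(x_1,x_2)\big),\qquad\deg\varphi<n,$$
where $\varphi$ is a polynomial. Take the total derivatives $D_1,D_2$ as the frame. The invariants $w_j=D_1^{n-j}D_2^{\,j}u$, $0\le j\le n$, generate.

If all formulas must be regular at the jet of $u=0$, then $n+1$ generators are needed, since their linear parts must generate the ideal $(\xi_1,\xi_2)^n$. At a generic jet, however, the two invariants
$$I=w_0,\qquad B=\sum_{j=1}^nw_0^{\,j}\,w_j$$
generate rationally.

To see this, note that $D_1^{\,j}w_j=D_2^{\,j}I$. Over $\langle I\rangle$, the expressions for $D_1^{\,s}B$ with $0\le s<n(n+1)/2$ are therefore a square linear system in the unknowns $D_1^{\,i}w_j$, $0\le i<j\le n$. At a point $x_1=\tau$, its determinant is the Wronskian of the functions $(x_1-\tau)^iI^j/i!$. This Wronskian is nonzero for $I=e^{x_1}$, so it is a nonzero differential polynomial in $I$. Hence every $w_j$ lies in $\langle I,B\rangle$.

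By A(3), the minimal number is exactly two for every $n\ge1$.

### 6.2 Euclidean hypersurfaces

**Corollary 8.** *For hypersurfaces in Euclidean $\mathbb R^{p+1}$, $p\ge2$, with the orthonormal principal frame, every nonconstant differential invariant generates all the others.*

*Proof.* A nonconstant invariant $I$ has order at least two, and the frame has order two. So the symbol of $D^\alpha I$ is the symbol of $I$ multiplied by that of $D^\alpha$. Hence the $D^\alpha I$ are functionally independent, and (7) holds with $B=I$.

Thus $\langle I\rangle$ contains the structure invariants, and therefore the components of the curvature tensor. By the Gauss equations it contains the products $\kappa_i\kappa_j$, $i\ne j$, of the principal curvatures. For $p\ge3$, these products determine the $\kappa_i$ locally. The $\kappa_i$ and the structure invariants give all the Maurer–Cartan invariants, which generate [6]. For $p=2$, the Gauss curvature generates by [14]. ∎

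### 6.3 Vector and spinor fields

We return to the cases left open in [4]. Let the Euclidean, Poincaré, conformal or Galilei group act on a field with $q$ real components in $n\ge2$ independent variables. By A(2), the least number of invariants generating all orders is
$$\max\{1,\ q+1-n(n-1)\},$$
whatever the representation. In four dimensions, one invariant suffices exactly when $q\le12$. This includes a Dirac spinor ($q=8$) and a Dirac spinor together with a vector potential ($q=12$).

For a vector field there are closed formulas in every dimension. Write $\nabla_\alpha$ for the Cartesian total derivatives.

**Proposition 9.** *Let the Euclidean or Poincaré group act on a vector field $A$ in dimension $n\ge2$. Put*
$$y^1=A_\alpha A^\alpha,\qquad D_1=A^\alpha\nabla_\alpha,\qquad y^{j+1}=D_1y^j,\qquad D_{j+1}=(\nabla^\alpha y^j)\nabla_\alpha\quad(1\le j<n).$$
*Then $D$ is a frame, and $A_\alpha A^\alpha$ generates all differential invariants.*

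*Proof.* The function $\nabla_\alpha y^j$ has order $j$ and symbol $2\xi_\alpha(A\cdot\xi)^{j-1}A$. So the functions $A^\alpha$ and $\nabla_\alpha y^j$, $j\le n$, are functionally independent. It follows that $y$ defines a Tresse frame and that $D$ is a frame.

Use $y$ as coordinates, and let $\eta_{ij}$ and $\widehat A^j$ be the components of the metric and of $A$ in them. The field $\langle y^1\rangle$ contains all $y^j$, all $\widehat A^j=D_1y^j$, and $\eta^{ij}=D_{i+1}y^j$ for $i<n$.

The remaining entry $\eta^{nn}$ is determined by the identity $y^1=\eta_{ij}\widehat A^i\widehat A^j$. Indeed, the derivative of the right side with respect to $\eta^{nn}$ is $-(\eta_{nj}\widehat A^j)^2$. This is nonzero because $A$ is not in the span of the gradients of $y^1,\dots,y^{n-1}$.

Finally, the Cartesian coordinates satisfy $\partial_i\partial_jx=\Gamma_{ij}^l\partial_lx$, where $\Gamma$ denotes the Christoffel symbols of $\eta$. So the $s$-jets of $\eta$ and $\widehat A$ determine the $s$-jet of the field up to an isometry. Every invariant is therefore locally a function of their derivatives. ∎
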